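# A short proof of quantum ergodicity for Eisenstein series on large hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quantum ergodicity theorem of Le Masson and Sahlsten for finite-area hyperbolic surfaces. On the thick part of the surface, the pointwise square of a radial kernel is again a radial kernel, so the spectral gap bounds it directly. No geodesic flow, ergodic theorem or representation theory is needed. The proof also improves the error terms and removes the hypothesis on the number of cusps. One prefactor in the original quantitative estimate needs correction, as we show by a counterexample in an independent final section.

## 1. Results

Let $X=\Gamma\backslash\mathbb H$ be a connected hyperbolic surface of finite area $V$ with $k\ge0$ cusps. Each cusp has coordinates $x+iy$ with $x\in\mathbb R/\mathbb Z$, and $X(Y)$ is the complement of the zones $y>Y$. Let $\lambda_1$ be the bottom of the spectrum of $\Delta$ on functions of mean zero. Put

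$$V_R=\operatorname{Vol}\{z:\operatorname{inj}(z)\le R\},\qquad \lambda_*=\min\{\lambda_1,\tfrac14\},\qquad \iota=\min\{1,\operatorname{sys}X\}.$$

Fix a compact interval $I\subset(\frac14,\infty)$ and let $J=\{r\in\mathbb R:\frac14+r^2\in I\}$. Constants in $\lesssim$ depend only on $I$. Let $\psi_j$ be the orthonormal $L^2$ eigenfunctions, $E_1,\dots,E_k$ the Eisenstein series, $\Phi$ the scattering matrix, and $\varphi=\det\Phi$. Write

$$N=\#\{j:\lambda_j\in I\},\qquad M=\frac1{4\pi}\int_J-\frac{\varphi'}{\varphi}(\tfrac12+ir)\,dr .$$

For a bounded, compactly supported function $a$ with mean $\bar a$, let $D=D_d+D_c$, where

$$D_d(a)=\sum_{\lambda_j\in I}\Big|\int a|\psi_j|^2-\bar a\Big|,$$

$$D_c(a)=\frac1{4\pi}\int_J\Big|\sum_{j=1}^k\int a\,|E_j(\cdot,\tfrac12+ir)|^2+\bar a\,\frac{\varphi'}{\varphi}(\tfrac12+ir)\Big|\,dr .$$

The quantum mean absolute deviation is $D(a)/(N+M)$.

### The original statement

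Le Masson and Sahlsten [LS, Theorem 1.1] state that, for $R>R_I$ and $|a|\le1$ supported in $X(Y)$,

$$\begin{aligned}D(a)\lesssim{}&\max\{N,k\}^{1/2}\Big(\frac{V}{\varrho(\lambda_1)R}+\frac{e^{2R}\,V_R}{\min\{1,\operatorname{inj}^2_{X(Ye^{R/2})}\}}\Big)^{1/2}\\&+2k\log Y+k^2e^{-4\pi Y}+\frac kV(M+k\log V).\end{aligned}\tag{LS}$$

Here $\varrho(\lambda_1)$ is bounded below when $\lambda_1$ is.

They deduce their quantum ergodicity theorem [LS, Theorem 1.2]: for fixed $Y$, the deviation tends to $0$ along any sequence of surfaces such that

- $V_R/V\to0$ for each $R$ (Benjamini–Schramm convergence);
- $\lambda_1$ and the systole are bounded below;
- $k=O(g^\kappa)$ for some $\kappa<\frac12$, where $g$ is the genus.

### What is proved here

**Theorem 1.** *Let $R\ge1$ and $Y\ge1$, and let $a$ be measurable and supported in $X(Y)$, with $|a|\le1$. Put*
$$\mathcal E=\Big(\frac V{\lambda_*R}+\frac{V_R}{\iota^2}\Big)^{1/2}.$$
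*Then*
$$D_d(a)\lesssim\max\{N,k\}^{1/2}\,\mathcal E,\qquad D_c(a)\lesssim\max\{M,k\}^{1/2}\,\mathcal E+k\log Y .$$
*In particular, (LS) holds with $\varrho=\lambda_*$ and with $\max\{N,M,k\}$ in place of $\max\{N,k\}$.*

This gives (LS) as printed for the discrete part, and for all of $D$ whenever $M\lesssim\max\{N,k\}$. The loss $e^{2R}$ has disappeared.

**Corollary 2.** *Suppose $I$ has non-empty interior. There are $R_I,\varepsilon_I>0$ such that, if $R\ge R_I$ and $V_R\le\varepsilon_IV$, then $N+M\gtrsim V$ and, for $a$ as above,*
$$\frac{D(a)}{N+M}\lesssim\Big(\frac1{\lambda_*R}+\frac{V_R}{\iota^2V}\Big)^{1/2}+\frac{V_R}V\log Y .$$

Pass to the limit along a sequence of surfaces and then let $R\to\infty$. This proves [LS, Theorem 1.2] in full, without its hypothesis on $k$.

Taking $R=\frac16\log g$ and $Y=\log g$ gives the rate $(\log g)^{-1/2}$ whenever $V_R/V\le g^{-1/3}$, $\iota\ge g^{-1/24}$ and $\lambda_1$ is bounded below. This is the deterministic part of the theorem on random surfaces, [LS, Theorem 1.6]. We do not reprove the probability estimate used there.

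We do not prove (LS) with its printed prefactor in general, because that statement is false.

**Theorem 3.** *There are an interval $I$ and surfaces with $k=2$, with $V\to\infty$, and with $\lambda_1$ and the systole bounded below, such that $N=0$, $M=O(V)$, and $D(a)\ge V$ for some $|a|\le1$ supported in $X(1)$.*

On these surfaces the right side of (LS) is $O(\sqrt V)$ for fixed $R$, while Theorem 1 gives the correct order $V$. Theorem 3 is proved in Section 6 and is used nowhere else.

### Earlier proofs

Quantum ergodicity in the large-volume limit was proved for regular graphs by Anantharaman and Le Masson [AL], and for compact hyperbolic surfaces in [LS17]. The proof in [LS] follows [LS17]. It averages a propagated observable over time, lifts to the unit tangent bundle, estimates intersections of balls, and applies Nevo's ergodic theorem.

For compact surfaces, Hippi [Hi] replaces the ball averages and Nevo's theorem by the wave propagator and the Ratner–Matheus mixing theorem. The higher-rank theorem of Brumley, Marshall, Matz and Peterson [BMMP], also for compact quotients, uses intersection volumes and Nevo's theorem.

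The proof below uses none of these steps. It also avoids three further inputs of [LS]: the pole expansion and Dirichlet series of $\varphi$, the Otal–Rosas bound, and the spectral convergence theorems derived from the trace formula. It needs only the textbook facts in Section 2.

The closest idea I know is that of Bordenave, Letrouit and Sabri [BLS] for Schreier graphs. They also replace dynamics by narrow spectral windows and trace computations, and for general observables they assume rapid decay and strong convergence. The use of the Maass–Selberg relation to handle $\bar a$ is taken from [LS].

## 2. Standard facts

**Geometry** [Bu, Chapter 4]. The cusp zones $y>\frac12$ are embedded and disjoint. Hence $\operatorname{inj}=\operatorname{arsinh}\frac1{2y}<\frac12$ for $y\ge1$, and $\operatorname{inj}\gtrsim\iota$ on $X(1)$. Each zone $y>1$ has area $1$, so $k\le V_R$ for $R\ge1$. The function $\operatorname{inj}$ is $1$-Lipschitz.

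**Radial kernels** [Iw, §1.8 and Theorems 7.3–7.4]. Write $(u_\omega)_{\omega\in\Omega}$ for the family of all $\psi_j$ and all $E_j(\cdot,\frac12+ir)$. The measure $d\omega$ is counting measure on the former and $dr/4\pi$ on the latter. The eigenvalue of $u_\omega$ is $\frac14+r_\omega^2$, and $\Omega_I$ is the set where it lies in $I$.

A smooth, compactly supported radial kernel $\kappa$ defines an operator on $X$ that is a function of $\Delta$. It multiplies every eigenfunction with eigenvalue $s(1-s)=\frac14+r^2$ by

$$h(r)=2\pi\int_0^\infty\kappa(t)\,\Xi_s(t)\sinh t\,dt,\qquad \Xi_s(t)=\frac2\pi\int_0^{\pi/2}(e^t\sin^2\theta+e^{-t}\cos^2\theta)^{-s}d\theta. \tag{1}$$

Its kernel on $X$ is given by the pre-trace formula, which converges absolutely and locally uniformly:

$$K(z,w)=\sum_{\gamma\in\Gamma}\kappa(d(z,\gamma w))=\int_\Omega h(r_\omega)u_\omega(z)\overline{u_\omega(w)}\,d\omega. \tag{2}$$

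If $g$ is smooth, even and supported in $[-T,T]$, then $h=\hat g$ comes from the kernel

$$\kappa(t)=-\frac1{\sqrt2\,\pi}\int_t^\infty\frac{g'(v)\,dv}{\sqrt{\cosh v-\cosh t}}. \tag{3}$$

This kernel is supported in $[0,T]$, and $\kappa(0)=\frac1{4\pi}\int_{\mathbb R}h(r)\,r\tanh(\pi r)\,dr$.

**Constant terms** [Iw, Chapter 6]. Let $\omega\in\Omega_I$. In each cusp, $u_\omega$ is its $x$-average, called the constant term, plus a part $u^*_\omega$ that tends to $0$ as $y\to\infty$. The constant terms of $\psi_j$ vanish. That of $E_j$ in cusp $l$ is $\delta_{jl}y^s+\Phi_{jl}(s)y^{1-s}$, and $\Phi(\frac12+ir)$ is unitary. Put

$$m_\omega=\int_{X(1)}|u_\omega|^2>0,\qquad n_\omega=\int_{X\setminus X(1)}|u^*_\omega|^2 .$$

The Maass–Selberg relation at height $1$, for $s=\frac12+ir$, reads

$$\sum_{j=1}^k(m_{j,r}+n_{j,r})=-\frac{\varphi'}\varphi(s)+\frac{\operatorname{Tr}(\Phi(s)^*-\Phi(s))}{2ir}. \tag{4}$$

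The last term has modulus at most $k/|r|$.

## 3. The variance bound

Let $R\ge1$ and $G=\{z:\operatorname{inj}(z)>R\}\subset X(1)$.

**Proposition 4.** *If $b$ is bounded, has mean zero and vanishes outside $G$, then*
$$\int_{\Omega_I}\frac1{m_\omega}\Big|\int b|u_\omega|^2\Big|^2d\omega\lesssim\frac{\|b\|_2^2}{\lambda_*R}.$$

*Proof.* The set $J$ is covered by $O(R)$ windows $|r-\xi|\le1/R$ with $\xi\in J$. It suffices to show that each window contributes $\lesssim\|b\|_2^2/(\lambda_*R^2)$.

*Step 1: a filter for the window.* Fix an even $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi\ge0$, $\hat\chi\ge0$ and $\int\chi=1$. Put

$$q(v)=R^{-1}\chi(v/R)\cos\xi v,\qquad p(r)=\hat q(r)=\tfrac12\hat\chi(R(r-\xi))+\tfrac12\hat\chi(R(r+\xi)).$$

Then $p$ is real on $\mathbb R\cup i\mathbb R$, and $p\ge\frac12\cos\frac12>\frac13$ on the window.

Let $P$ be the operator with multiplier $p$. Its kernel is real and symmetric and vanishes beyond distance $R/2$. Let $\kappa$ and $K$ be the kernels of $P^2$, which corresponds to $g=q*q$. We have $\|g'\|_\infty\le\|q\|_1\|q'\|_\infty\lesssim1/R$. Also $\cosh v-\cosh t\ge2\sinh t\,\sinh\frac{v-t}2$ for $v\ge t$. So (3) gives

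$$\kappa(t)^2\sinh t\lesssim R^{-2}. \tag{5}$$

*Step 2: Cauchy–Schwarz.* The function $P(bu_\omega)$ is supported within distance $R/2$ of $G$. There $\operatorname{inj}\ge\frac12$, so the support lies in $X(1)$. Therefore

$$p(r_\omega)^2\Big|\int b|u_\omega|^2\Big|^2=\Big|\int_{X(1)}P(bu_\omega)\,\overline{u_\omega}\Big|^2\le m_\omega\|P(bu_\omega)\|_2^2 .$$

The contribution of the window is thus at most $3^4$ times

$$\int_\Omega p(r_\omega)^2\,\|P(bu_\omega)\|_2^2\,d\omega=\iint K(z,w)^2\,b(w)\overline{b(z)}\,dw\,dz. \tag{6}$$

For the equality, write $\|P(bu)\|_2^2=\iint K(z,w)\,b(w)u(w)\overline{b(z)u(z)}$ and apply (2).

*Step 3: the square is radial.* If $z\in G$, at most one $\gamma$ satisfies $d(z,\gamma w)\le R$. Hence

$$K(z,w)^2=\sum_{\gamma}\kappa(d(z,\gamma w))^2 .$$

So (6) equals $\langle Qb,b\rangle$, where $Q$ is the operator with radial kernel $\kappa^2$.

*Step 4: the spectral gap.* On functions of mean zero, every point of the spectrum is $s(1-s)$ with $\sigma=\operatorname{Re}s\in[\lambda_*,\frac12]$. Applying $A+B\ge A^{3/4}B^{1/4}$ in (1) gives

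$$|\Xi_s(t)|\le e^{-\sigma t/2}\,\frac2\pi\int_0^{\pi/2}(\sin\theta)^{-3/4}(\cos\theta)^{-1/4}d\theta\lesssim e^{-\lambda_*t/2}.$$

By (1) and (5), the norm of $Q$ on functions of mean zero is therefore

$$\lesssim R^{-2}\int_0^\infty e^{-\lambda_*t/2}dt=\frac2{\lambda_*R^2}.\qquad∎$$

## 4. The thin part and the cusps

Let $\nu(z)=\int_{\Omega_I}|u_\omega(z)|^2d\omega$.

**Lemma 5.**

(a) $\nu(z)\lesssim\min\{1,\operatorname{inj}(z)\}^{-2}$.

(b) $\sum_{\lambda_j\in I}(1-m_j)\lesssim k$ and $\int_J\big|\sum_jm_{j,r}+\frac{\varphi'}\varphi(\frac12+ir)\big|\,dr\lesssim k$.

(c) $\int_{X(Y)\setminus X(1)}\nu\lesssim k(1+\log Y)$ for $Y\ge1$.

*Proof.* (a) Take $h=\hat q_0^{\,2}$, where $q_0$ is a fixed even bump in $[-\frac12,\frac12]$ of integral $2$, narrow enough that $h\ge1$ on $J$. Since $h\ge0$ on the spectrum, (2) gives
$$\nu(z)\le K(z,z)\lesssim\#\{\gamma:d(z,\gamma z)\le1\}.$$
The balls of radius $\min\{1,\operatorname{inj}(z)\}$ about these points $\gamma z$ are disjoint and lie in a ball of radius $2$. Comparing areas proves (a).

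For (b) and (c) we first show that

$$\int_{\Omega_I}n_\omega\,d\omega\lesssim k. \tag{7}$$

In a given cusp put $\mu_\omega(y)=\int_0^1|u_\omega^*|^2dx$, and let $\lambda$ be the eigenvalue. The eigenvalue equation and Wirtinger's inequality give

$$\mu_\omega''=2\int_0^1\Big(|\partial_yu_\omega^*|^2+|\partial_xu_\omega^*|^2-\frac\lambda{y^2}|u_\omega^*|^2\Big)dx\ge2\Big(4\pi^2-\frac\lambda{y^2}\Big)\mu_\omega .$$

So $\mu_\omega$ is convex for $y\ge y_I:=1+\sqrt{\max I}$. It tends to $0$, so it is non-increasing there. By (a), $\int_{\Omega_I}\mu_\omega(y)\,d\omega\lesssim1$ for $1\le y\le y_I$, and hence for all $y\ge1$. Integrating against $dy/y^2$ and summing over the cusps proves (7).

Now (b) follows from (7), the identity $1-m_j=n_j$, and (4). Part (c) follows from (7) and the bound $\sum_j|\delta_{jl}y^s+\Phi_{jl}y^{1-s}|^2\le4y$, which holds by unitarity. ∎

## 5. Proofs of Theorem 1 and Corollary 2

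*Proof of Theorem 1.* Let $\Omega'$ be either the discrete or the continuous part of $\Omega_I$, and put $W=\int_{\Omega'}m_\omega\,d\omega$. In the discrete case $W\le N$. In the continuous case $W=M+O(k)$, by Lemma 5(b).

By Lemma 5(b) and (c), the corresponding part of $D(a)$ is at most

$$\int_{\Omega'}\Big|\int_{X(1)}(a-\bar a)|u_\omega|^2\Big|\,d\omega \tag{8}$$

plus $O(k)$, with a further $O(k\log Y)$ in the continuous case.

Let $c$ be the mean of $a$ over $G$, with $c=0$ if $G$ is empty. On $X(1)$ write

$$a-\bar a=b+b',\qquad b=(a-c)\mathbf 1_G .$$

By Cauchy–Schwarz and Proposition 4, the contribution of $b$ to (8) is $\lesssim W^{1/2}(V/\lambda_*R)^{1/2}$.

Since $V(\bar a-c)=\int_{X\setminus G}(a-c)$, we have $|\bar a-c|\le2V_R/V$. Thus $|b'|\le2$ and $\int_{X(1)}|b'|\le4V_R$. By Lemma 5(a), the contribution of $b'$ is

$$\lesssim\min\{W,\ V_R/\iota^2\}\le W^{1/2}(V_R/\iota^2)^{1/2}.$$

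So (8) is $\lesssim W^{1/2}\mathcal E$. Finally $k\le k^{1/2}\mathcal E$, because $k\le V_R$. This proves both estimates.

To put them in the form (LS), let $A$ be the first term of (LS), with $\varrho=\lambda_*$ and either prefactor. Every closed geodesic meets $X(Ye^{R/2})$, so the second factor of $A$ is at least $\mathcal E$. The only possibly negative term in (LS) is $kM/V\ge-O(k)$. It is absorbed by $A\ge e^Rk$ once $R_I$ is large.

If $Y<1$ and the zones $y>Y$ are still embedded and disjoint, apply the estimates with $Y=1$. Then $V\ge k/Y$, so $A\ge k(e^{2R}/RY)^{1/4}$, which also absorbs the negative term $2k\log Y$. ∎

*Proof of Corollary 2.* Write $I=[\lambda_-,\lambda_+]$. Take the filter $p$ of Step 1 with $\xi$ in the interior of $J$, and put

$$h(r)=(\lambda-\lambda_-)(\lambda_+-\lambda)\,p(r)^2,\qquad\lambda=\tfrac14+r^2 .$$

Then $h\le|I|^2\mathbf 1_I(\lambda)$ on the spectrum, and the kernel $\kappa$ of $h$ is supported in $[0,R]$.

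As $R\to\infty$, the function $Rp^2$ tends to a positive multiple of $\delta_\xi+\delta_{-\xi}$ when tested against continuous functions of polynomial growth. So we can fix $R=R_I\ge1$ with $\kappa(0)>0$. Wherever $\operatorname{inj}(z)>R_I$, formula (2) gives $|I|^2\nu(z)\ge K(z,z)=\kappa(0)$.

By Lemma 5(b), for $R\ge R_I$,

$$N+M\ge\int_{X(1)}\nu-O(k)\ge|I|^{-2}\kappa(0)(V-V_R)-O(V_R).$$

This is $\gtrsim V$ if $\varepsilon_I$ is small. Since $M\ge-O(k)$ and $k\le V$, it follows that $\max\{N,M,k\}\lesssim N+M$. Divide the estimates of Theorem 1 by $N+M$ and use $k\le V_R$. ∎

This completes the proof of the quantum ergodicity theorem.

## 6. Why the prefactor must be corrected

The proof of [LS, Proposition 3.3] bounds $\int\sum_j|\langle E_j,AE_j\rangle|^2dr$ by a constant times $\|A\|_{\rm HS}^2$. On the continuous spectrum, the squared Hilbert–Schmidt norm is a double integral over $(r,r')$, and it does not control the diagonal $r=r'$.

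Theorem 3 shows that the conclusion fails as well. To prove it we follow eigenvalue branches to the boundary of moduli space, a strategy of Wolpert [Wo] and of Hillairet and Judge [HJ].

### The surfaces

Take a family of simple cubic expander graphs. In each, subdivide one edge and attach a pendant edge at the new vertex. Call the result $\mathcal G$. For $t\ge10$ and $\beta=(\beta_e)\in[0,1]^{\rm edges}$, put
$$L_e=t+\beta_e,\qquad \ell_e=2\exp(-L_e).$$
Glue pairs of pants, one for each vertex, along geodesics of lengths $\ell_e$, without twisting. The pair of pants at the leaf has two cusps. This defines $X(\mathcal G,\beta,t)$.

Each edge gives a *collar* $|\rho|\le L_e$ with metric $d\rho^2+\ell_e^2\cosh^2\!\rho\,dx^2$. By the collar theorem, these coordinates extend to $|\rho|\le L_e+\frac12$. Removing the collars from $X(1)$ leaves one *core* for each vertex. Each core has area greater than $3$, and its injectivity radius is bounded below by an absolute constant.

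As $t\to\infty$, each pair of pants converges smoothly on compact sets to the thrice-punctured sphere $S=\Gamma(2)\backslash\mathbb H$, with $L_e-|\rho|\to\log y$.

### Solutions on $S$

The scattering matrix of $S$ has diagonal entries $\varphi_0\,\eta^2/(2-\eta)$ and off-diagonal entries $\varphi_0\,\eta(1-\eta)/(2-\eta)$; see [Hu]. Here $\eta=2^{1-2s}$, and $\varphi_0$ is the scattering function of the modular group, with $\varphi_0(\frac12)=-1$.

Hence $\frac12\partial_sE_i(\cdot,\frac12)$ has eigenvalue $\frac14$ and constant terms $\sqrt y\,(\delta_{ij}\log y+B_{ij})$, where $B=\frac12\Phi'(\frac12)$. The diagonal entries of $B$ are equal, and the others are $-\log2$.

Suppose $\Delta u=u/4$ on $S$, with constant terms $\sqrt y\,(c_j\log y+d_j)$. Suppose also that the non-constant parts are bounded in $L^2(dx)$, so that they decay exponentially. Green's formula against the three functions above gives

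$$d=Bc. \tag{9}$$

If $c=0$, then $u$ is a cusp form. It then vanishes, because $S$ has no eigenvalue in $(0,\frac14]$ by [OR, Theorem 2].

### Solutions on a collar

The $x$-average of an eigenfunction with eigenvalue $\frac14+r^2$ is $(\ell_e\cosh\rho)^{-1/2}f(\rho)$, where

$$f''=(U-r^2)f,\qquad U=\tfrac14\cosh^{-2}\rho .$$

Let $f_+$ and $f_-$ be even and odd solutions, with initial data independent of $r$. For $r=0$ we may take them positive, increasing and convex on $\rho>0$, and scale them so that $f_\pm=\rho+\alpha_\pm+o(1)$ as $\rho\to\infty$. Their Wronskian is $\alpha_+-\alpha_-$, so $\alpha_+\ne\alpha_-$.

Variation of constants gives

$$f(L)=f(0)\cos rL+f'(0)\frac{\sin rL}r+\int_0^L\frac{\sin r(L-\rho)}r\,U(\rho)f(\rho)\,d\rho .$$

By Gronwall's inequality, $f_\pm=O(1+\rho)$ uniformly in real $r$. Expand the sine and use dominated convergence. As $r\to0$ and $L\to\infty$, we get

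$$f_\pm(L)=(1+o(1))\frac{\sin rL}r+(\alpha_\pm+o(1))\cos rL,\qquad f_\pm'(L)=\cos rL+o(1). \tag{10}$$

For any solution $f$, attach to the two halves $i,i'$ of the edge the data
$$(c_i,d_i)=(-f'(L_e),f(L_e)),\qquad(c_{i'},d_{i'})=(f'(-L_e),f(-L_e)).$$
The even and odd parts of $f$ are multiples of $f_\pm$, so

$$(d_i\pm d_{i'})\,f_\pm'(L_e)+(c_i\pm c_{i'})\,f_\pm(L_e)=0. \tag{11}$$

### Cusp forms with eigenvalue near $\frac14$

**Lemma 6.** *Consider sequences of non-zero cusp forms on surfaces $X(\mathcal G_n,\beta_n,t_n)$, with eigenvalues $\frac14+r_n^2$, where $0<r_n\to0$ and $t_n\to\infty$.*

(i) *For every such sequence, $\sin(r_nt_n)/r_n$ is bounded.*

(ii) *For each $\mathcal G$ and almost every $\beta$, there is no such sequence with $(\mathcal G_n,\beta_n)=(\mathcal G,\beta)$ for all $n$.*

*Proof.* Normalise each form so that its maximum modulus over the closed cores is $1$. The data $(c_i,d_i)$ are bounded, since $f$ solves the equation above and is bounded on $L_e\le|\rho|\le L_e+\frac12$.

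By Wirtinger's inequality, as in Lemma 5, the squared $L^2(dx)$ norm of the non-constant part is subharmonic on the collars and cusp zones. It is therefore at most $1$ there.

By elliptic estimates, along any sequence of pairs of pants a subsequence of the forms converges to a solution on $S$ satisfying (9). Its data are the limits of the $(c_i,d_i)$, and they vanish at genuine cusps. For the pair of pants where the maximum is attained, the limit is non-zero, so $c\ne0$ there.

(i) Suppose $|\sin r_nt_n|/r_n\to\infty$ along a subsequence. By (10), $|f_\pm(L_e)|\to\infty$ while $f'_\pm(L_e)$ stays bounded. Then (11) forces every $c_i\to0$, a contradiction.

(ii) By (i), we may assume that $\cos r_nt_n$ tends to $1$ or to $-1$, and that $\tan(r_nt_n)/r_n\to\tau\in\mathbb R$. In the limit, (11) becomes

$$d_i\pm d_{i'}+(\tau+\beta_e+\alpha_\pm)(c_i\pm c_{i'})=0 .$$

Define a symmetric matrix $H(\beta)$, indexed by the half-edges, with the following entries and zeros elsewhere:

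- $\beta_e$ on the diagonal at both halves of $e$;
- $(\alpha_+-\alpha_-)/2$ between the two halves of an edge;
- $-\log2$ between distinct half-edges at a common vertex.

Substituting (9) gives $H(\beta+\tau'\mathbf 1)c=0$ for some real $\tau'$, with $c\neq0$. At the leaf, (9) and the vanishing of the data in the two cusps give $c_{i_0}=0$, where $i_0$ is the half-edge at the leaf. So $\beta+\tau'\mathbf 1$ is a common zero of $F=\det H$ and of the minor $F_0$ obtained by deleting row and column $i_0$.

It suffices to show that the polynomials $F$ and $F_0$ are coprime. Their common zero set then has codimension at least two, so it misses the line $\beta+\mathbb R\mathbf 1$ for almost every $\beta$.

Suppose a common factor $Z$ involves $\beta_e$. Choose a simple path that starts at the leaf and ends with $e$. Let $^*$ denote the leading coefficient, in lexicographic order, with respect to the variables off this path. This operation is multiplicative.

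Now $F^*$ is the determinant of $H$ restricted to the half-edges of the path, and $F_0^*$ is its minor without the first row and column. Since $F^*$ and $F$ both have degree $2$ in $\beta_e$, the factor $Z^*$ still involves $\beta_e$. So $F^*$ and $F_0^*$ have a common complex zero. But the restricted matrix is tridiagonal with non-zero off-diagonal entries, and the three-term recurrence for its determinants excludes a common zero. ∎

### Proof of Theorem 3

*No eigenvalues in $I$.* By Lemma 6(i), there is $\delta\in(0,\frac12)$ such that no surface $X(\mathcal G,\beta,t)$ has a cuspidal eigenvalue $\frac14+r^2$ with

$$0<r\le\delta,\qquad\cos rt=0. \tag{12}$$

Let $I=\{\frac14+r^2:\delta/3\le r\le2\delta/3\}$. Fix $\mathcal G$, and fix $\beta$ as in Lemma 6(ii). We claim that $N=0$ for all but countably many $t\ge3\pi/\delta$.

We use the standard perturbation theory of the cut-off Laplacian [CdV, PS]. This operator is defined by the Dirichlet form on functions whose constant terms vanish above a fixed large height $y_0$, and it has compact resolvent. Along a real-analytic path in Teichmüller space it has analytic eigenvalue branches and an analytic orthonormal eigenbasis. Here the surfaces are identified by maps that are isometries high in the cusps. Cusp forms are exactly those of its eigenfunctions whose constant terms also vanish on $y_0-1<y<y_0$.

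Group identical branches together. Outside a countable set of $t$, each group spans a full eigenspace. The span of a group contains a cusp form exactly when the Gram determinant of its constant terms on $y_0-1<y<y_0$ vanishes. That determinant is analytic in $t$.

So if the claim fails, some branch $\lambda(t)$ is cuspidal for all $t$ and lies in $I$ at some $t'\ge3\pi/\delta$. Choose a zero $\theta$ of the cosine in $(2\delta t'/3,\delta t']$. The inequalities

$$(\pi/2t)^2<\lambda(t)-\tfrac14<(\theta/t)^2$$

hold at $t=t'$. By continuity and (12), they hold for all $t\ge t'$. Letting $t\to\infty$ contradicts Lemma 6(ii), which proves the claim.

*A large deviation.* Let $\frac14+\xi^2$ be the midpoint of $I$, and let $T$ be large in terms of $I$. On a collar segment $|\rho-\rho_0|\le T/2$ with $\rho_0\ge T$, let $v$ be the $L^2$-normalisation of

$$(\cosh\rho)^{-1/2}\,\chi\big((\rho-\rho_0)/T\big)\,e^{i\xi\rho}.$$

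Then $\|(\Delta-\frac14-\xi^2)v\|_2=O(1/T)\le|I|/4$. By the spectral theorem and Cauchy–Schwarz,

$$\frac34\le\int_{\Omega_I}|\langle v,u_\omega\rangle|^2d\omega\le\int_{\operatorname{supp}v}\nu .$$

Summing over disjoint segments gives $\int_{\rm collars}\nu\gtrsim tV$ for large $t$. On the other hand, Lemma 5(a) gives $\int_{\rm cores}\nu\lesssim V$, uniformly in $t$.

Let $a$ equal $1$ on the collars, $0$ in the cusp zones, and a constant on the cores chosen so that $\bar a=0$. Each half-collar has area less than $1$, so this constant lies in $(-1,0)$. There is then $t_1\ge3\pi/\delta$, independent of $\mathcal G$, such that

$$D(a)\ge\int a\,\nu\ge V\qquad\text{for all }t\ge t_1.$$

*Conclusion.* For each $\mathcal G$, choose $t\in[t_1,t_1+1]$ with $N=0$. The systoles are bounded below, so $M=O(V)$ by Lemma 5(a) and (b).

The unions of two adjacent pairs of pants range over a compact family, so they satisfy a uniform Poincaré inequality. This bounds, in terms of the Dirichlet energy, both the variance of a function on each pair of pants and the differences between its means on adjacent ones. The spectral gap of $\mathcal G$ then bounds the variance of these means. Hence $\lambda_1$ is bounded below uniformly. ∎
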